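\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ub}{\bar u}
\newcommand{\ut}{\tilde u}
\newcommand{\uh}{\hat u}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the sharp pointwise bounds\\ for perturbed viscous shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Howard, Raoofi and Zumbrun extended Liu's pointwise description of a perturbed viscous shock to spectrally stable Lax and overcompressive profiles of any amplitude, with physical viscosity. We give a short proof of their theorem. A quadratic change of unknown takes the place of Liu's cancellation estimate, so characteristic derivatives are not carried through the iteration but are read off from the equation at the end. The Green distribution of the shock is used only near the shock and is never differentiated in space. One convolution lemma replaces the case-by-case interaction estimates. The argument also gives bounds in each characteristic field, and the rate $t^{-3/2}$ for the velocity of the shock.
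\end{abstract}

\section{Introduction}

Liu \cite{Liu85,Liu97} showed that a perturbed viscous shock resolves into a shifted profile, outgoing diffusion waves, and a remainder with algebraic tails. His pointwise bounds concern weak Lax shocks with identity viscosity; weak shocks with physical viscosity were later treated by Liu and Zeng \cite{LZ2}. For shocks of arbitrary strength, the linear theory of \cite{ZH,MaZ1} led to the $L^p$ bounds of Raoofi \cite{Ra}, the nearly sharp pointwise bounds of Howard and Raoofi \cite{HR}, and the sharp bounds of Howard, Raoofi and Zumbrun \cite{HRZ}. We derive this last result directly from the linear theory, using no estimate of \cite{Ra,HR,HRZ}.

Let $\ub(x)$ be a standing profile, with limits $u_\pm$ at $\pm\infty$, of
\begin{equation}\label{main}
u_t+F(u)_x=(B(u)u_x)_x,\qquad
u=\begin{pmatrix}u^I\\u^{II}\end{pmatrix},\quad
B=\begin{pmatrix}0&0\\b_1&b_2\end{pmatrix},
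\end{equation}
where $u^I\in\R^{n-r}$, $u^{II}\in\R^r$ and $\re\sigma(b_2)\ge\theta>0$. Put $A_\pm=dF(u_\pm)$ and $B_\pm=B(u_\pm)$. As in \cite{HRZ}, suppose there are coordinates $W(u)$ and an invertible multiplier $S$ such that, with $P=\partial u/\partial W$, the matrices $\tilde A^0=SP$, $\tilde A=S\,dF\,P$ and $\tilde B=SBP$ satisfy the following.
\begin{itemize}
\item[(A1)] $\tilde A^0$, $\tilde A_{11}$ and $\tilde A|_{u_\pm}$ are symmetric, and $\tilde A^0>0$.
\item[(A2)] $\ker B_\pm$ contains no eigenvector of $A_\pm$.
\item[(A3)] $\tilde B=\operatorname{diag}(0,\tilde b)$ with $\re\tilde b\ge\theta$.
\end{itemize}
In place of (A1)--(A3) one may assume strict parabolicity:
\begin{itemize}
\item[(B1)] $r=n$, and $\re\sigma(-i\xi A_\pm-\xi^2B_\pm)\le-\theta\xi^2$ for real $\xi$.
\end{itemize}
The remaining hypotheses are these.
\begin{itemize}
\item[(H0)] $F,B,W,S\in C^{10}$.
\item[(H1)] The eigenvalues of $\tilde A_{11}(\tilde A^0_{11})^{-1}$ are nonzero, of one sign, and of constant multiplicity.
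\item[(H2)] $A_\pm$ has real nonzero eigenvalues $a_1^\pm<\dots<a_n^\pm$.
\item[(H3)] The profiles near $\ub$ joining $u_-$ to $u_+$ form a smooth manifold $\{\ub^\delta\}$, $\delta\in\R^\ell$, with $\ub^0=\ub$.
\item[($\mathcal D$)] The Evans function of $\ub$ has exactly $\ell$ zeros in $\re\lambda\ge0$, all at the origin.
\end{itemize}
Let $l_j^\pm$ and $r_j^\pm$ be dual left and right eigenvectors of $A_\pm$. The field $(j,\pm)$ is \emph{outgoing} if $\pm a_j^\pm>0$, and \emph{incoming} otherwise. The profile is of \emph{pure Lax or overcompressive type} if there are $n-\ell$ outgoing fields, with $\ell\ge1$. Write $\ub_\delta=\partial_\delta\ub^\delta|_{\delta=0}$. For such profiles ($\mathcal D$) implies \cite{ZH,MaZ1}:
\begin{itemize}
\item[($\mathcal D$ii)] The outgoing $r_j^\pm$ and the columns of $\int\ub_\delta\,dx$ form a basis of $\R^n$.
\end{itemize}
So for data $\ut_0$ near $\ub$, the implicit function theorem gives small $\delta_*$ and $m_j^\pm$ with
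\begin{equation}\label{masses}
\int(\ut_0-\ub^{\delta_*})\,dx=\sum_{\rm outgoing}m_j^\pm r_j^\pm .
\end{equation}
Let $\beta_j^\pm=l_j^\pm B_\pm r_j^\pm$ and $\gamma_j^\pm=\frac12l_j^\pm d^2F(u_\pm)(r_j^\pm,r_j^\pm)$. In each outgoing field, the \emph{diffusion wave} $\varphi_j^\pm$ solves (signs omitted)
\begin{equation}\label{burgers}
\partial_t\varphi_j+a_j\partial_x\varphi_j=\beta_j\partial_x^2\varphi_j-\gamma_j\partial_x(\varphi_j^2),
\qquad\varphi_j(\cdot,-1)=m_j\delta_0 .
\end{equation}
In incoming fields $\varphi_j^\pm=0$. Set $\varphi^\pm=\sum_j\varphi_j^\pm r_j^\pm$ and $\varphi=\varphi^-+\varphi^+$.

\begin{definition}[Template functions]\label{templates}
Let $c_-=a_1^-$ if $a_1^-<0$, and $c_-=-1$ otherwise. Let $c_+=a_n^+$ if $a_n^+>0$, and $c_+=1$ otherwise. With $\chi$ the indicator of $c_-t\le x\le c_+t$, put
\begin{gather*}
\psi_0=(1+|x|+t)^{-3/2},\qquad\psi_1^{j,\pm}=(1+|x-a_j^\pm t|+t^{1/2})^{-3/2},\\
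\psi_1=\psi_0+\sum_{\rm outgoing}\psi_1^{j,\pm},\qquad\bar\psi_1^{j,\pm}=\psi_1-\psi_1^{j,\pm},\\
\psi_2=(1+|x|)^{-1/2}(1+|x|+t)^{-1/2}(1+|x|+t^{1/2})^{-1/2}\chi,\\
\psi_3=(1+|x|+t)^{-1}(1+|x|)^{-1}\chi,\qquad\psi_4=(1+|x|+t)^{-7/4}\chi .
\end{gather*}
\end{definition}

\begin{theorem}[\cite{HRZ}]\label{thm1}
Let $\ub$ be a pure Lax or overcompressive profile satisfying (A1)--(A3) or (B1), together with (H0)--(H3) and $(\mathcal D)$. Suppose that $u_0=\ut_0-\ub$ obeys
\[
\|u_0\|_{H^5}\le E_0,\qquad|\partial_x^mu_0(x)|\le E_0(1+|x|)^{-3/2}\quad(m=0,1,2),
\]
with $E_0$ small. Then the solution $\ut$ of \eqref{main} is global, $\ut-\ub\in L^1\cap H^5$, and $|\delta_*|+|m_j^\pm|\le CE_0$. There is a function $\delta(t)$ for which $v=\ut-\ub^{\delta_*}-\varphi-\partial_\delta\ub^\delta|_{\delta_*}\delta(t)$ satisfies
\begin{gather*}
|v|\le CE_0(\psi_1+\psi_2),\qquad
|v_x|\le CE_0\big(t^{-1/2}(\psi_1+\psi_2)+\psi_3+\psi_4\big),\\
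|\delta(t)|\le CE_0(1+t)^{-1/2},\qquad|\dot\delta(t)|\le CE_0(1+t)^{-1},
\end{gather*}
and, in every outgoing field,
\[
|(\partial_t+a_j^\pm\partial_x)v|\le CE_0\big(t^{-1}(1+t)^{1/4}\psi_1^{j,\pm}+t^{-1/2}(\bar\psi_1^{j,\pm}+\psi_2)+\psi_3+\psi_4\big).
\]
\end{theorem}

\begin{remark}
If $a_1^-<0<a_n^+$, these are the templates of \cite{HRZ} up to constants, because $\psi_0\le C\psi_1^{j,\pm}$ for each of at least two outgoing fields. If one side has no outgoing field, the interval $[a_1^-t,a_n^+t]$ used there misses the shock and a convention is needed. For a scalar law, for instance, all the printed templates vanish. Definition~\ref{templates} supplies the convention. We have also written out the Taylor factor $\frac12$ in $\gamma_j^\pm$, and the Majda--Pego condition in (B1). That condition is a hypothesis of the linear theory \cite{ZH} on which \cite{HRZ} rests, and it makes $\beta_j^\pm$ positive.
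\end{remark}

We deduce Theorem~\ref{thm1} from a sharper statement. Write $T=1+t$ and $\br x=1+|x|$. Let $\chi^\pm=\max\{0,1-\operatorname{dist}(x,[a_1^\pm t,a_n^\pm t])\}$, and put
\begin{equation}\label{newtemplates}
\begin{gathered}
\Psi_a=(T^{1/2}+|x-at|)^{-3/2},\qquad\Psi^\pm=\sum_{k=1}^n\Psi_{a_k^\pm},\\
\omega=T^{-1/2}\br x^{-1/2}(T+|x|)^{-1},\qquad
\Theta^\pm=T^{-3/4}\Psi^\pm+T^{-7/4}\chi^\pm+\omega .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm2}
Under the same hypotheses, $\delta(t)$ can be chosen so that $|\delta|+T|\dot\delta|\le CE_0T^{-1/2}$, and so that $V=\ut-\ub^{\delta_*+\delta(t)}-\varphi$ satisfies, for $\pm x\ge0$ and all $i$,
\begin{gather*}
|l_i^\pm V|\le CE_0(\Psi_{a_i^\pm}+T^{-1/4}\Psi^\pm),\qquad
|l_i^\pm V_x|\le CE_0(T^{-1/2}\Psi_{a_i^\pm}+\Theta^\pm),\\
|V_t+A_\pm V_x|\le CE_0\Theta^\pm .
\end{gather*}
\end{theorem}

In particular $|V|\le CE_0\psi_1$. The template $\psi_2$ is needed only for the Taylor remainder $v-V$. We fix $\delta(t)$ by an orthogonality condition. Remark~\ref{phase} shows that Theorem~\ref{thm1} also holds for the particular phase used in \cite{HRZ}.

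The main difficulty is the action of a quadratic term in one field on a field with a different speed. Following Liu, the proof in \cite{HRZ} integrates by parts along characteristics inside Duhamel's formula. The characteristic derivatives of $v$ must then be estimated together with $v$, for each choice of kernel, source and direction. Three changes remove this work.

First, we cancel these terms in the equation, by adding to the unknown a quadratic expression in the \emph{whole} perturbation. What remains is one resonant term and a source of mass $O(t^{-3/2})$. This normal form was used by de Rijk and Schneider \cite{dRS} for a reaction-diffusion-advection system. Our corrector also has a linear part, a derivative of the diffusion wave, like the one in Koike's expansion about a constant state \cite{Ko}.

Second, we separate the shock from the far field. The Green distribution is used only to show that the perturbation is $O(t^{-3/2})$ near the shock. Each side is then a constant-coefficient problem, as in \cite{LZ1}, with a small localized source. Its solution is a multiple of the heat kernel plus an acceptable error, and conservation of mass with ($\mathcal D$ii) shows that the multiple decays. A different extraction of a Gaussian mode appears in the constant-state analysis \cite{LWSX}.

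Third, we iterate only on a mollification of the solution, so no singular kernels occur. The rest is recovered from a localized form of the damping estimate of Mascia and Zumbrun \cite{MaZ2}, which combines Kawashima's compensator \cite{Ka,SK} with Goodman's weight \cite{Go}.

\medskip\noindent{\bf Plan of the paper.} Section~\ref{prelim} lists the results we quote and some properties of the templates. Section~\ref{nonlinear} proves both theorems from four lemmas. These are established in Section~\ref{cancel} (cancellation), Section~\ref{linear} (linear estimates) and Section~\ref{damping} (regularity).

\section{Preliminaries}\label{prelim}

We write $f\les g$ for $f\le Cg$ with $C$ independent of $x$, $t$ and $E_0$, and $f\approx g$ if also $g\les f$. The norm of $L^2(\R)$ is $\|\cdot\|$, and $[f](x)=\|f\|_{L^2(x-1,x+1)}$.

\subsection{Profile estimates and local existence}

The endstates are hyperbolic rest points of the profile equation (see \cite{MaZ1} and \cite[Section 2]{RZ}). Hence, with $\mu=e^{-\eta|x|}$ for some $\eta>0$,
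\begin{equation}\label{profile}
|\partial_x^m\partial_\delta^i(\ub^\delta-u_\pm)|\les\mu\qquad(\pm x\ge0,\ m\le7,\ i\le2).
\end{equation}
The Hopf--Cole formula gives
\begin{equation}\label{waves}
|\partial_x^m\varphi_j^\pm|\les E_0T^{-(m+1)/2}e^{-(x-a_j^\pm t)^2/CT}.
\end{equation}
In particular, $\varphi^\pm$ and its derivatives are $O(E_0e^{-c(|x|+t)})$ for $\pm x\le2$. By standard local theory \cite{Ka,Z1}, \eqref{main} has a unique solution with $\ut-\ub$ continuous in $H^5$, and it continues as long as this norm stays small.

\subsection{Linearized equations and Green distribution bounds}

Let $L$ be the linearization of \eqref{main} about $\ub$, so that $L\ub_\delta=0$, and let $L_\pm=-A_\pm\partial_x+B_\pm\partial_x^2$. The next result is due to Zumbrun and Howard \cite{ZH} under (B1), and to Mascia and Zumbrun \cite{MaZ1} under (A1)--(A3). It is the case $\alpha=0$ of \cite[Proposition 3.1]{RZ} with the cutoff factors discarded, together with \cite[Corollary 3.2]{RZ}.

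\begin{proposition}\label{green}
$L$ generates a $C^0$ semigroup on $L^2$, with kernel
\[
H(x,t;y)+\ub_\delta(x)e(y,t)+\tilde G(x,t;y).
\]
Here $H$ is a damped transport operator, of norm $O(e^{-\theta t})$ on $L^2$. The function $e$ is bounded, $e(y,0)=0$, and
\begin{gather*}
|\tilde G|\les e^{-\theta(|x-y|+t)}+t^{-1/2}\sum_{a,c}e^{-(x-c(y+at))^2/Ct},\\
|e_t|\les t^{-1/2}\sum_ae^{-(y+at)^2/Ct}.
\end{gather*}
In the sums, $a$ runs over the speeds $a_k^\pm$ and $c$ over quotients of two speeds. The bounds hold uniformly when $\ub$ is replaced by a nearby $\ub^\delta$.
\end{proposition}

\begin{proposition}[\cite{SK,Z1}]\label{kawashima}
Under (A1)--(A3) there are skew-symmetric $\mathsf K_\pm$ with $\re(\mathsf K_\pm(\tilde A^0)^{-1}\tilde A+\tilde B)>0$ at $u_\pm$. Under either set of assumptions $\beta_j^\pm>0$, and the symbol $\hat L_\pm(\xi)=-i\xi A_\pm-\xi^2B_\pm$ satisfies
\[
|e^{t\hat L_\pm(\xi)}|\les e^{-\theta t\xi^2/(1+\xi^2)}.
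\]
\end{proposition}

\subsection{Properties of the templates}

Put $\pi_t(x)=T^{1/4}(T^{1/2}+|x|)^{-3/2}$, so that $\pi_0=\br x^{-3/2}$, and
\[
p_a=\pi_t(x-at)=T^{1/4}\Psi_a,\qquad p^\pm=T^{1/4}\Psi^\pm,\qquad
\Gamma_a=\frac{T^{1/2}}{T+(x-at)^2}.
\]
The family $\pi_t$ behaves like a semigroup:
\begin{equation}\label{semigroup}
\int\pi_t\,dx=4,\qquad\pi_t*\pi_s\les\pi_{t+s}.
\end{equation}
To see this, let $s\le t$, so that $\pi_t\approx\pi_{t+s}$. For $|x|\le T^{1/2}$, use $\pi_t\le\pi_t(0)\approx\pi_t(x)$. For larger $|x|$, note that $\pi_t(x-y)\les\pi_t(x)$ if $|y|\le|x|/2$, and $\pi_s(y)\les\pi_t(x)$ otherwise.

The following are immediate, for $a\ne0$ and $c>0$:
\begin{equation}\label{facts}
\begin{gathered}
\Gamma_a\les p_a\les T^{-1/2},\qquad\omega+T^{-3/2}\chi^\pm\les\psi_0\les\Psi_a,\\
T^{-1}p^\pm\le\Theta^\pm\les\min\{T^{-3/2},\ \psi_0+T^{-3/4}\Psi^\pm\},\\
\mu^c\Psi_a\les T^{-3/2}\mu^{c/2}\les\omega,\qquad
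\Gamma_a+\Psi_a\les\psi_0\ \text{ for }x\operatorname{sgn}a\le2 .
\end{gathered}
\end{equation}
Let $\Theta=\Theta^-$ for $x\le0$ and $\Theta=\Theta^+$ for $x>0$. Since $\Theta^\pm\approx T^{-3/2}$ for $|x|\le2$, we have $\Theta\approx\Theta^\pm$ for $\pm x\ge-2$. Each $\Phi\in\{p_a,\Psi_a,\Gamma_a,\Theta^\pm,\Theta\}$ varies slowly:
\begin{equation}\label{slow}
\Phi(x',t')\les(1+|x-x'|+|t-t'|)^C\,\Phi(x,t).
\end{equation}
The cutoff $\chi^\pm$ does no harm here, because $T^{-3/4}\Psi^\pm\approx T^{-3/2}$ at the edges of its support. Thus local averaging preserves bounds by templates, and $\Phi*|f|\les\Phi*[f]$. We use these facts without comment. When one side is fixed we drop the sign from $p^\pm$, $\Psi^\pm$, $a_k^\pm$, and so on, and write $p_k,\Psi_k,\Gamma_k$ for $p_{a_k},\Psi_{a_k},\Gamma_{a_k}$.

\section{Nonlinear analysis: proof of Theorems \ref{thm1} and \ref{thm2}}\label{nonlinear}

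Fix $\phi\in C_c^\infty(\R;\R^{\ell\times n})$ with $\int\phi\,\ub_\delta\,dx=I$. While $\ut-\ub$ is small, the implicit function theorem defines $\delta(t)$ by the phase condition (compare \cite{Z2})
\begin{equation}\label{orth}
\int\phi\,u\,dx=0,\qquad u:=\ut-\uh,\quad\uh:=\ub^{\delta_*+\delta(t)}.
\end{equation}
Then $|\delta(0)|\les E_0$, and $u(\cdot,0)$ obeys the bounds assumed for $u_0$, up to a constant. With $\uh_\delta=\partial_\delta\ub^\delta|_{\delta_*+\delta(t)}$,
\begin{equation}\label{ueq}
u_t+\cG_x=-\uh_\delta\dot\delta,\qquad\cG=F(\ut)-F(\uh)-B(\ut)\ut_x+B(\uh)\uh_x .
\end{equation}
Since $\cG=-(B(\ut)u)_x+O(|u|)$, testing \eqref{ueq} with $\phi$ gives
\begin{equation}\label{deltadot}
|\dot\delta|\les\|u\|_{L^2(\supp\phi)}.
\end{equation}

Take a smooth partition of unity $\zeta_-+\zeta_+=1$ with $\zeta_\pm=1$ for $\pm x\ge1$. Put $w^\pm=\zeta_\pm u$ and $V^\pm=w^\pm-\varphi^\pm$, so that $V=V^-+V^+$. Let
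\[
\cN_\pm(w)=F(u_\pm+w)-F(u_\pm)-A_\pm w-(B(u_\pm+w)-B_\pm)w_x .
\]
Multiplying \eqref{ueq} by $\zeta_\pm$, we get
\begin{equation}\label{weq}
(\partial_t-L_\pm)w^\pm=-\cN_\pm(w^\pm)_x+g^\pm,
\end{equation}
where $g^\pm=-\zeta_\pm\uh_\delta\dot\delta+\zeta_\pm'\cG+\partial_x(c_0u+c_1u_x)$. By \eqref{profile}, the coefficients $c_0,c_1$ and their $x$-derivatives are $O(\mu)$. So, with $\mathcal U=|u|+|u_x|+|u_{xx}|+|\dot\delta|$,
\begin{equation}\label{g}
|g^\pm|\les\mu\,\mathcal U,\qquad g^\pm=g_0+\partial_xg_1+\partial_x^2g_2,\quad|g_m|\les\mu(|u|+|\dot\delta|).
\end{equation}
Expanding \eqref{ueq} about $\ub$ instead, we get
\begin{multline}\label{Leq}
(\partial_t-L)(u+\ub_\delta\delta)=-\sum_\pm\zeta_\pm\,\cN_\pm(w^\pm)_x\\
+O\big(\mu\,(|\delta_*|+|\delta|+|u|+|u_x|)\,\mathcal U\big).
\end{multline}

Let $J_0$ be convolution with a smooth, even, nonnegative function of mass one, supported in $[-\kappa/2,\kappa/2]$, and let $J=J_0^2$. The number $\kappa\le1$ is fixed in Lemma~\ref{reg}. Define $N(t)$ as the least constant such that, on $\R\times[0,t]$, on both sides and for all $i$,
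\begin{equation}\label{N}
\begin{gathered}
|l_iJV^\pm|\le N(\Psi_i+T^{-1/4}\Psi),\qquad
|l_iJV_x^\pm|\le N(T^{-1/2}\Psi_i+\Theta^\pm),\\
|JV_{xx}^\pm|\le N\Theta^\pm .
\end{gathered}
\end{equation}
The proof rests on four lemmas. The first two are linear.

\begin{lemma}[Linear estimates I: the far field]\label{far}
Fix a side. Let $z$, continuous in $L^2$, solve $(\partial_t-L_\pm)z=f_x+h$, where $f=\sum_kf_kr_k$ and
\begin{gather*}
|J_0z(\cdot,0)|\le\pi_0,\qquad|J_0h|\le T^{-3/2}(p+\pi_0),\\
|f_k|+T^{1/2}|\partial_xf_k|\le T^{-3/4}p_k .
\end{gather*}
Then $M(t)=\int Jz\,dx$ is bounded, and
\begin{gather*}
|l_iJz|\les|M|\Gamma_i+\Psi_i+T^{-1/4}\Psi,\\
|l_iJz_x|\les T^{-1/2}(|M|\Gamma_i+\Psi_i)+\Theta^\pm,\qquad|Jz_{xx}|\les\Theta^\pm .
\end{gather*}
\end{lemma}

\begin{lemma}[Linear estimates II: the shock]\label{near}
Let $U$, continuous in $L^2$, solve $(\partial_t-L)U=h$, with $|U(\cdot,0)|\le\pi_0$ and $[h]\le T^{-3/2}(p^-+p^++\pi_0)$. Put
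\[
c(t)=\int e(y,t)U(y,0)\,dy+\int_0^t\!\!\int e(y,t-s)h(y,s)\,dy\,ds .
\]
Then $\|\mu^{1/2}(U-\ub_\delta c)\|+|\dot c|\les T^{-3/2}$.
\end{lemma}

In the next two lemmas $\nu=E_0+N(t)$ and $E_*=E_0+N(t)^2$, and the bounds hold on $[0,t]$.

\begin{lemma}[Nonlinear estimates I: regularity]\label{reg}
There are $\kappa,\eps_0>0$ with the following properties, for $E_0\le\eps_0$. While $\|u\|_{H^5}+|\delta|\le\eps_0$, the function $N$ is finite and continuous, and $N(0)\les E_0$. If also $N(t)\le\eps_0$, then
\begin{gather}
|l_iV^\pm|\les\nu(\Psi_i+T^{-1/4}\Psi),\qquad|l_iV_x^\pm|\les\nu(T^{-1/2}\Psi_i+\Theta^\pm),\label{Vb}\\
[V_{xx}^\pm]\les\nu\Theta^\pm,\qquad\mu^{1/2}[\mathcal U]\les\nu T^{-3/2},\label{Vxx}\\
|B(\ut)u_{xx}|\les\nu\Theta,\qquad\|u\|_{H^5}+|\delta|\les\nu .\label{top}
\end{gather}
\end{lemma}

\begin{lemma}[Nonlinear estimates II: cancellation]\label{normal}
Under the conditions of Lemma~\ref{reg}, on each side there is a function $q$ such that $z=V^\pm+q$ solves
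\begin{equation}\label{zeq}
(\partial_t-L_\pm)z=f_x+h+g^\pm,\qquad f=\sum_kf_kr_k,
\end{equation}
where
\begin{gather*}
|q|+T^{1/2}|q_x|+T[q_{xx}]+T[h]\les E_*T^{-1/2}p,\\
|f_k|+T^{1/2}|\partial_xf_k|+T^{3/4}[\partial_x^2f_k]\les E_*T^{-3/4}p_k .
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
We work on a time interval where $\|u\|_{H^5}+|\delta|+N\le\eps_0$, and show that $N\les E_*$.

\emph{Step 1: the shock.} On each side, let $\hat z$ solve $(\partial_t-L_\pm)\hat z=Jf_x$ with zero data. Lemma~\ref{far}, with $M=0$, gives $|\partial_x^m\hat z|\les E_*\Psi$ for $m\le2$. Put
\[
\Xi^\pm=\varphi^\pm-q+\hat z=w^\pm-z+\hat z .
\]
By \eqref{weq} and \eqref{zeq}, and by \eqref{waves} and \eqref{facts},
\begin{gather*}
(\partial_t-L_\pm)\Xi^\pm=-\cN_\pm(w^\pm)_x-h-(1-J)f_x,\\
\mu^{1/4}[\partial_x^m\Xi^\pm]\les E_*T^{-3/2}\qquad(m\le2).
\end{gather*}
Now let $U=u+\ub_\delta\delta-\sum_\pm\zeta_\pm\Xi^\pm$. The terms $\cN_\pm$ cancel against those in \eqref{Leq}. The operator $L\zeta_\pm-\zeta_\pm L_\pm$ has coefficients $O(\mu)$, and $|(1-J)f_x|\les[f_{xx}]$. The last term of \eqref{Leq} has local norm $O(\nu^2T^{-3/2}\mu^{1/2})$, by Lemma~\ref{reg}. Hence
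\[
[(\partial_t-L)U]\les E_*T^{-3/2}(p^-+p^++\pi_0),\qquad|U(\cdot,0)|\les E_*\pi_0 .
\]
Lemma~\ref{near} gives $\|\mu^{1/2}(u+\ub_\delta(\delta-c))\|\les E_*T^{-3/2}$. Testing with $\phi$ and using \eqref{orth}, we find that $\delta-c$ obeys the same bound. With \eqref{deltadot},
\begin{equation}\label{local}
\|\mu^{1/2}u\|+|\dot\delta|\les E_*T^{-3/2}.
\end{equation}

\emph{Step 2: the far field.} By \eqref{g} and \eqref{local}, $|J_0g^\pm|\les E_*T^{-3/2}\pi_0$. So Lemma~\ref{far} applies to \eqref{zeq}. The bounds on $q$ show that $Jq$ fits within the right sides of \eqref{N}. Therefore \eqref{N} holds with $CE_*$ in place of $N$, apart from extra terms $C|M^\pm|\Gamma_i$ and $CT^{-1/2}|M^\pm|\Gamma_i$ in the first two bounds. Here
\[
M^\pm=\int V^\pm dx+O(E_*T^{-1/2}),\qquad|M^\pm|\les E_* .
\]

\emph{Step 3: the masses.} If the field $(i,\pm)$ is incoming, then $l_iJV^\pm=l_iJw^\pm$ is supported in $\pm x\ge-2$. There $\Gamma_i+\Psi_i\les\psi_0$, so Step 2 gives
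\[
\Big|\int l_iV^\pm dx\Big|\les E_*\int(\psi_0+T^{-1/4}\Psi)\,dx\les E_*T^{-1/2}.
\]
Conservation of mass and \eqref{masses} give
\[
\int V^-dx+\int V^+dx+\int(\ub^{\delta_*+\delta}-\ub^{\delta_*})\,dx=0 .
\]
The last integral is $(\int\ub_\delta\,dx+O(|\delta_*|+|\delta|))\delta$. By ($\mathcal D$ii), this identity bounds $\delta$ and the outgoing components of $\int V^\pm dx$ by the incoming ones. Hence
\begin{equation}\label{mass}
|\delta|+|M^-|+|M^+|\les E_*T^{-1/2}.
\end{equation}
Then $|M^\pm|\Gamma_i\les E_*\Psi_i$, and we conclude that $N\le C(E_0+N^2)$.

\emph{Step 4: conclusion.} Reduce $\eps_0$ so that $C\eps_0\le\frac12$. Then $N\le2CE_0$, and $\|u\|_{H^5}+|\delta|\les E_0$ by \eqref{top}. For $E_0$ small, the threshold $\eps_0$ is thus never reached. By continuity and local existence, the solution is global and $\nu+E_*\les E_0$.

The bounds on $\delta$ are \eqref{local} and \eqref{mass}. For $\pm x\ge0$, the other piece $V^\mp=\zeta_\mp u-\varphi^\mp$ and its $x$-derivative are $O(E_0\Theta^\pm)$, by \eqref{Vb} and \eqref{waves}. So \eqref{Vb} gives the bounds on $l_iV$ and $l_iV_x$, and also $\ut-\ub\in L^1$. Finally, for $\pm x\ge0$, equation \eqref{ueq} reads
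\[
u_t+A_\pm u_x=B(\ut)u_{xx}+O\big((|u|+|u_x|)|u_x|+\mu(|u|+|u_x|+|\dot\delta|)\big).
\]
There $|u|+|u_x|\les E_0p^\pm$ and $|u_x|\les E_0T^{-1}$, so the right side is $O(E_0\Theta^\pm)$ by \eqref{top} and \eqref{facts}. By \eqref{burgers} and \eqref{waves}, so is $\varphi_t+A_\pm\varphi_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{profile}, the Taylor remainder $v-V$ and its first derivatives in $x$ and $t$ are $O(E_0T^{-1}\mu)$. Considering the regions $\chi=1$ and $\chi=0$ separately, we see that
\[
T^{-1}\mu+\omega\les\psi_3+T^{-1/2}\psi_0,\qquad\psi_3\le\psi_2 .
\]
For $\pm x\ge0$, we have $\Psi_{a_i^\pm}\approx\psi_1^{i,\pm}$ in outgoing fields, and $\Psi_{a_i^\pm}\approx\psi_0$ in incoming ones. There also $T^{-7/4}\chi^\pm\les\psi_4+T^{-3/4}\Psi^\pm$. Hence
\[
\Theta\les T^{-3/4}\psi_1+T^{-1/2}\psi_0+\psi_3+\psi_4,
\]
and the bounds on $v$ and $v_x$ follow from Theorem~\ref{thm2}. Now let $a_j^-<0$. For $x\le0$,
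\[
(\partial_t+a_j^-\partial_x)V=(V_t+A_-V_x)+\sum_{i\ne j}(a_j^--a_i^-)\,r_i^-\,l_i^-V_x .
\]
The field $j$ is absent from the sum, so this is $O(E_0(T^{-1/2}\bar\psi_1^{j,-}+\Theta))$. For $x\ge0$ the same bound holds for $|V_t|+|V_x|$, because there $\Psi^+\les\bar\psi_1^{j,-}$. The case $a_j^+>0$ is symmetric.
\end{proof}

\begin{remark}\label{phase}
The last proof is unaffected if $\delta$ and $\dot\delta$ are changed by $O(E_0T^{-1})$. This covers the phase of \cite{HRZ}. That phase is the function $c(t)$ of Lemma~\ref{near} for $U=\ut-\ub^{\delta_*}-\varphi$, with $L$ the linearization about $\ub^{\delta_*}$.

Indeed, $\ut-\ub^{\delta_*}=u+O(E_0T^{-1/2}\mu)$, and likewise for two $x$-derivatives. So \eqref{waves}, \eqref{Vb} and \eqref{Vxx} give $[(\partial_t-L)U]\les E_0T^{-1}(p^-+p^++\pi_0)$. On $[0,t]$ this is $CE_0(1+t)^{1/2}$ times a source allowed in Lemma~\ref{near}. Hence $|\dot c|\les E_0T^{-1}$, and $U-\partial_\delta\ub^\delta|_{\delta_*}c=O(E_0T^{-1})$ in $L^2_{\rm loc}$. By Theorem~\ref{thm2} the latter also holds with $\delta$ in place of $c$. Therefore $|c-\delta|\les E_0T^{-1}$.
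\end{remark}

\section{Cancellation by a change of unknown}\label{cancel}

\begin{proof}[Proof of Lemma \ref{normal}]
Fix a side. Write $w=w^\pm$, $w_k=l_kw$, $V_k=l_kV^\pm=w_k-\varphi_k$ and $D_k=\partial_t+a_k\partial_x$. With $Q_k=\frac12d^2F(u_\pm)(r_k,r_k)$, we have $\cN_\pm(w)=\sum_kQ_kw_k^2+\cN'$, where
\begin{equation}\label{Nprime}
|\cN'_x|\les\sum_{i\ne k}|w_k||\partial_xw_i|+|w|^2|w_x|+|w_x|^2+|w||w_{xx}|.
\end{equation}
Subtracting \eqref{burgers} from \eqref{weq} gives
\begin{gather*}
(\partial_t-L_\pm)V^\pm=-\sum_k\partial_x\big(\gamma_k(2\varphi_kV_k+V_k^2)r_k+d_k\big)-\cN'_x+g^\pm,\\
d_k=(Q_k-\gamma_kr_k)w_k^2-(B_\pm-\beta_k)r_k\,\partial_x\varphi_k .
\end{gather*}
By the choice of $\beta_k$ and $\gamma_k$, we have $l_kd_k=0$. So we can solve $(A_\pm-a_k)q_k=d_k$ by
\[
q_k=\sum_{i\ne k}\frac{r_i\,l_id_k}{a_i-a_k},\qquad\text{and then}\qquad
(\partial_t-L_\pm)q_k=\partial_xd_k+D_kq_k-B_\pm\partial_x^2q_k .
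\]
With $q=\sum_kq_k$ the terms $\partial_xd_k$ cancel. We obtain \eqref{zeq}, with
\[
f_k=-2\gamma_k\varphi_kV_k,\qquad
h=-\cN'_x+\sum_k\big(D_kq_k-B_\pm\partial_x^2q_k-\gamma_k\partial_x(V_k^2)r_k\big).
\]

It remains to count powers of $T$. By Lemma~\ref{reg}, \eqref{waves} and \eqref{facts},
\begin{gather*}
|w_k|\les\nu(p_k+T^{-1/2}p),\qquad|\partial_xw_k|\les\nu(T^{-1/2}p_k+\Theta^\pm)\les\nu T^{-1},\\
|V^\pm|\les\nu T^{-1/4}p,\qquad|V_x^\pm|\les\nu T^{-5/4},\qquad[w_{xx}]+[V_{xx}^\pm]\les\nu T^{-3/2}.
\end{gather*}
Also $p\les T^{-1/2}$ and $\Theta^\pm\les\min\{p,T^{-3/2}\}$. For $i\ne k$ we have $p_ip_k\les T^{-5/4}p$, since $x$ is at distance at least $ct$ from one of the two rays. These bounds give the estimates for $q$ and $f_k$. They also show that $\partial_x(V_k^2)$ and each term of \eqref{Nprime} have local norm $O(\nu^2T^{-3/2}p)$.

Finally, $D_kq_k$ is a linear combination of $D_k\partial_x\varphi_k$ and $w_kD_kw_k$. The first is $O(E_0T^{-3/2}p_k)$ by \eqref{burgers}. For the second, the equation \eqref{weq} itself gives
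\[
D_kw_k=l_k\big(B_\pm w_{xx}-\cN_\pm(w)_x+g^\pm\big).
\]
So $[D_kw_k]\les\nu T^{-3/2}$, by \eqref{g} and \eqref{Vxx}. Since $\nu^2\les E_*$, the bound on $h$ follows.
\end{proof}

\section{Linear integral estimates}\label{linear}

Call $K(x,t)$ a \emph{kernel of speed} $a\ne0$ if
\[
|\partial_t^l\partial_x^mK|\les T^{-(l+m)/2}\Gamma_a\qquad(l\le1,\ m\ge0).
\]
The function $\Gamma_a$ is one, and so is the $x$-derivative of any kernel of speed $a$. Let $\chi_{ab}$ be the indicator of the set of $x$ between $at$ and $bt$.

\begin{lemma}\label{conv}
Let $K$ be a kernel of speed $a$, and let $|z_0|\le\pi_0$ and $|h|\le T^{-3/2}p_b$ for some $b\in\R$. Put
\[
Z=K(t)*z_0+\int_0^tK(t-s)*h(s)\,ds,\qquad M=\int z_0\,dy+\int_0^t\!\!\int h\,dy\,ds .
\]
Then $|M|\les1$. For $m=0,1,2$, with $(\sigma_0,\sigma_1,\sigma_2)=(\frac14,\frac34,1)$,
\[
|\partial_x^m(Z-MK)|\les T^{-m/2}\Psi_a+T^{-\sigma_m}\Psi_b+T^{-3/2-m/4}\chi_{ab}.
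\]
If instead $|h|\le T^{-3/2}\pi_0$, the last two terms are replaced by $\psi_0$ for $m=0$, and by $\omega$ for $m=1,2$.
\end{lemma}

\begin{proof}
The bound on $M$ is clear. For $t\le4$ the left side is $O(\pi_0)$, which suffices. Let $t\ge4$, put $\tau=t-s$, and split the time integral into three ranges.

\emph{Range $s\le\sqrt t$.} By the mean value theorem,
\begin{multline*}
|\partial_x^mK(x-y,\tau)-\partial_x^mK(x,t)|\\
\les T^{-m/2}\min\Big\{1,\frac{|y|+s}{\sqrt T}\Big\}\big(p_a(x-y,t)+p_a(x,t)\big).
\end{multline*}
Integrate this against $\pi_s(y-bs)$. Where $|y|\le(2|b|+1)\sqrt T$, we have $p_a(x-y,t)\approx p_a(x,t)$. Elsewhere $\pi_s(y-bs)\les\br s^{1/4}T^{-1/4}\pi_t(y)$, and we use \eqref{semigroup}. The result is
\[
O\big(T^{-m/2}p_a\,(sT^{-1/2}+\br s^{1/4}T^{-1/4})\big).
\]
At $s=0$ this treats $z_0$. Multiplied by $\br s^{-3/2}$ and integrated over $s\le\sqrt t$, it gives $O(T^{-m/2}\Psi_a)$.

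The mass of $h$ over $s\ge\sqrt t$ is $O(T^{-1/4})$, so its share of $M\partial_x^mK$ is also $O(T^{-m/2}\Psi_a)$. By \eqref{semigroup}, what is left is at most a constant times
\[
\int_{\sqrt t}^t\br\tau^{-m/2}\br s^{-3/2}\,\pi_t(x-a\tau-bs)\,ds .
\]

\emph{Range $\sqrt t\le s\le t/2$.} Here $\br\tau\approx T$. The argument of $\pi_t$ is $X-(b-a)s$, with $X=x-at$. Where its modulus is at least $|X|/2$, we bound $\pi_t$ by $Cp_a$ and integrate $\br s^{-3/2}$. On the remaining set $b\ne a$ and $s\approx|X|$. There $\br s^{-3/2}\les\Psi_a$, and we integrate $\pi_t$. Both parts are $O(T^{-m/2}\Psi_a)$.

\emph{Range $s\ge t/2$.} Here $\br s\approx T$. The argument is $X+(b-a)\tau$, with $X=x-bt$. If $|X|\le\sqrt T$, or where the argument has modulus at least $|X|/2$, we bound $\pi_t$ by $Cp_b$. This part is at most
\[
CT^{-3/2}p_b\int_0^t\br\tau^{-m/2}d\tau\les T^{-\sigma_m}\Psi_b .
\]
On the remaining set $b\ne a$ and $\tau\approx|X|\ge\sqrt T$, and $x$ lies between $at$ and $bt$. Integrating $\pi_t$ gives $O(T^{-3/2-m/4}\chi_{ab})$.

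Now let $|h|\le T^{-3/2}\pi_0$. The first two ranges go as above, with $b=0$ and with $\pi_0$ in place of $\pi_s$. The third contributes $O(T^{-3/2}I_m)$, where
\[
I_m=\int_0^t\br\tau^{-m/2}\pi_\tau(x-a\tau)\,d\tau .
\]
As $I_2\le I_1$, we may take $m\le1$. Where $|x-a\tau|\le|x|/2$ we have $\tau\approx|x|$ and $\pi_\tau\approx\pi_{|x|}$, so this part is $O(\br x^{-m/2})$. Elsewhere the integrand is $O(\br\tau^{1/4-m/2}(\br x+\tau)^{-3/2})$. Thus $I_m\les\br x^{-m/2}$ always, which is the claim for $|x|\le2|a|t$. For $|x|>2|a|t$ only the second part occurs. Then $I_m\les T^{5/4-m/2}\pi_0$, which suffices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{far}]
For small $\xi$, (H2) gives $e^{t\hat L_\pm(\xi)}=\sum_ke^{t\lambda_k(\xi)}\Pi_k(\xi)$. Here $\lambda_k=-ia_k\xi-\beta_k\xi^2+O(\xi^3)$ and $\Pi_k=r_kl_k+O(\xi)$ are analytic. Let $\vartheta(\xi)$ be a cutoff to this region, equal to $1$ near $0$. For smooth $\mathsf b(\xi)$, $l\le1$ and $\alpha\le2$,
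\[
\big|\partial_\xi^\alpha\big(\xi^m\lambda_k^l\,\vartheta\,\mathsf b\,e^{t(\lambda_k+ia_k\xi)}\big)\big|\les T^{(\alpha-m-l)/2}e^{-cT\xi^2}.
\]
So $\vartheta\,\mathsf b\,e^{t\lambda_k}$ is the Fourier transform of a kernel of speed $a_k$.

Let $\hat\jmath$ be the symbol of $J_0$. By Proposition~\ref{kawashima} and the formula
\[
\partial_\xi e^{t\hat L_\pm}=\int_0^te^{(t-s)\hat L_\pm}(\partial_\xi\hat L_\pm)e^{s\hat L_\pm}ds,
\]
the function $(i\xi)^{-1}\hat\jmath\,(1-\vartheta)e^{t\hat L_\pm}$ decays exponentially in $t$ in every Schwartz seminorm. It is therefore the transform of a kernel of any speed. Altogether, $J_0e^{tL_\pm}$ is convolution with
\[
\sum_k\big(K_k\,r_kl_k+\partial_xK_k'\big),
\]
where $K_k$ (scalar) and $K_k'$ (matrix valued) are kernels of speed $a_k$. By Duhamel's formula, $Jz$ is obtained by applying this kernel to the data $J_0z(\cdot,0)$ and the sources $J_0h$ and $J_0f_x$.

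\emph{The data and $h$.} Split $J_0h$ according to the terms of its majorant, and apply Lemma~\ref{conv}. By \eqref{facts}, the contribution of $K_i$ to $l_iJz$ obeys the three stated bounds. The contribution of $\partial_xK_k'$ carries one more derivative, so for it $|M|\les1$ is enough. It is $O(T^{-1/2}p+\Theta^\pm)$, and its first two derivatives are $O(\Theta^\pm)$. For the second derivative, apply the case $m=2$ to the kernel $\partial_xK_k'$.

\emph{The source $f_x$.} The kernel $K_k$ acts only on $f_k$, which has the same speed. Move the derivative onto the kernel for $s\le t/2$. By \eqref{semigroup}, the $m$th derivative of this contribution is at most
\[
Cp_k\Big(T^{-(m+1)/2}\int_0^t\br s^{-3/4}ds+T^{-5/4}\int_0^t\br\tau^{-m/2}d\tau\Big).
\]
This is $O(\Psi_k)$, $O(T^{-1/2}\Psi_k)$ and $O(\Theta^\pm)$ for $m=0,1,2$ respectively.

For $\partial_xK_k'$, note that $J_0f_x$ has zero mass, and that $|J_0f_x(s)|\les T^{1/4}\br s^{-3/2}p(\cdot,s)$ for $s\le t$. So Lemma~\ref{conv} applies with a loss of $T^{1/4}$. It bounds this contribution by $CT^{1/4}(T^{-1/2}\Psi+T^{-7/4}\chi^\pm)\les T^{-1/4}\Psi+\psi_0$. It bounds the first two derivatives by $CT^{1/4}(T^{-1}\Psi+T^{-2}\chi^\pm)\les\Theta^\pm$.
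\end{proof}

\begin{proof}[Proof of Lemma \ref{near}]
For $t\ge1$, each Gaussian term in the bound on $\tilde G$ is $O(\br x^2\Gamma_a(-y,t))$. For $t\le1$ these terms are bounded kernels on $L^2$, by Schur's test. So Proposition~\ref{green} gives, for $f\in L^1\cap L^2$,
\[
\Big\|\mu^{1/2}\Big(e^{tL}f-\ub_\delta\int e(y,t)f(y)\,dy\Big)\Big\|
\les e^{-\theta t}\|f\|+\sum_a(\Gamma_a(t)*|f|)(0).
\]
Insert this in Duhamel's formula. Since $\|h\|\les T^{-3/2}$, the first term contributes $O(T^{-3/2})$. For the second, apply Lemma~\ref{conv} with $K=\Gamma_a$ to $|U(\cdot,0)|$ and $[h]$, at $x=0$. No speed vanishes, so $\Gamma_a$, $\Psi_a$ and $\Psi_b$ are all $O(T^{-3/2})$ there.

The same argument bounds $\dot c$. Indeed $e(y,0)=0$, and $|e_t|\les\sum_a\Gamma_a(-y,t)$ for $t\ge1$, while $\|e_t\|_{L^1}\les1$ and $\|e_t\|\les t^{-1/4}$ for $t\le1$.
\end{proof}

\section{Damping estimates}\label{damping}

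It remains to prove Lemma~\ref{reg}. One linear inequality serves for all orders of differentiation. Below, $\rho$ is either $1$ or $\exp(-\eps\sqrt{1+(x-x_0)^2})$, and all constants are independent of $x_0$.

\begin{lemma}\label{damp}
Given $C_0$, there are $\eps\in(0,\eta/2)$ and $\theta>0$ such that the following holds. Suppose $\|\ut-\ub\|_{W^{2,\infty}}+\|\ut_t\|_{L^\infty}\le\eps$, and
\begin{equation}\label{Yeq}
\begin{gathered}
Y_t+dF(\ut)Y_x-(B(\ut)Y_x)_x=R_0+\partial_x\begin{pmatrix}0\\R_1\end{pmatrix},\\
|R_0|+|R_1|\le C_0(\mu+\eps)|Y|+\cR .
\end{gathered}
\end{equation}
Then there is a functional $\cE(t)\approx\|\rho Y\|^2$ with
\[
\cE'+\theta\cE\les\|\rho Y\|_{H^{-1}}^2+\|\rho\cR\|^2 .
\]
\end{lemma}

\begin{proof}
Assume (A1)--(A3), and evaluate all matrices at $\ut$. The space $\{0\}\times\R^r$ is the range of both $B$ and $\tilde B=SBP$, so $S$ preserves it. Let $\hat A$ be the symmetric matrix with the same first block row as $\tilde A$ and with lower right block $\re\tilde A_{22}$. By (A1), $\tilde A-\hat A$ and its $x$-derivative are $O(\mu+\eps)$. Multiplying \eqref{Yeq} by $\rho S$, we find that $Z=\rho P^{-1}Y$ solves
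\begin{equation}\label{Zeq}
\tilde A^0Z_t+\hat AZ_x-(\tilde BZ_x)_x=R_0'+\partial_x\begin{pmatrix}0\\R_1'\end{pmatrix},
\end{equation}
where $|R_0'|\les(\mu+\eps)(|Z|+|Z_x^{II}|)+\rho\cR$ and $|R_1'|\les(\mu+\eps)|Z|+\rho\cR$.

By (H1), $\varsigma\tilde A_{11}>0$ for a fixed sign $\varsigma$. Define the weight $\alpha$ by $\alpha_x=-\varsigma\Lambda\mu\alpha$ and $\alpha(0)=1$, and put $\cE_0=\frac12\int\alpha Z\cdot\tilde A^0Z$. Integration by parts and Young's inequality give
\begin{align*}
\cE_0'&=\int\Big(\tfrac12\alpha_xZ\cdot\hat AZ+\tfrac12\alpha Z\cdot(\tilde A^0_t+\hat A_x)Z-(\alpha Z)_x\cdot\tilde BZ_x\\
&\hspace{4cm}+\alpha Z\cdot R_0'-(\alpha Z^{II})_x\cdot R_1'\Big)\\
&\le\int\alpha\Big(-c|Z_x^{II}|^2-(c\Lambda-C)\mu|Z^I|^2+C_\Lambda|Z^{II}|^2+C\eps|Z|^2+C_\eps\rho^2\cR^2\Big),
\end{align*}
with $c$ and $C$ independent of $\Lambda$ and $\eps$. Fix $\Lambda$ large, so that now $\alpha\approx1$. Interpolate $\|Z^{II}\|$ between $H^1$ and $H^{-1}$. With
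\[
\mathsf D=\|Z^{II}\|_{H^1}^2+\int\mu|Z|^2,\qquad\mathsf B=\|Z\|_{H^{-1}}^2+\|\rho\cR\|^2,
\]
we obtain
\begin{equation}\label{E0}
\cE_0'+c\,\mathsf D\le C\eps\|Z\|^2+C_\eps\mathsf B .
\end{equation}

Next let $X_\pm=(1-\partial_x^2)^{-1/2}(\zeta_\pm Z)$, and let $\mathsf a_\pm$ be the value of $(\tilde A^0)^{-1}\tilde A$ at $u_\pm$. By \eqref{Zeq},
\[
\|\partial_tX_\pm+\mathsf a_\pm\partial_xX_\pm\|^2\les\mathsf D+\eps^2\|Z\|^2+\mathsf B .
\]
Put $\cE_1=\sum_\pm\int\mathsf K_\pm X_\pm\cdot\partial_xX_\pm$, so that $|\cE_1|\les\|Z\|^2$. Since $\mathsf K_\pm$ is skew, $\cE_1'=2\sum_\pm\int\mathsf K_\pm\partial_tX_\pm\cdot\partial_xX_\pm$. Also $\|\partial_xX_\pm\|^2=\|\zeta_\pm Z\|^2-\|\zeta_\pm Z\|_{H^{-1}}^2$ and $\|\partial_xX_\pm^{II}\|^2\les\mathsf D$. Proposition~\ref{kawashima} therefore gives
\[
\cE_1'+c\|Z\|^2\les\mathsf D+\eps^2\|Z\|^2+\mathsf B .
\]
Take $\cE=\cE_0+c_1\cE_1$ with $c_1$ small, and then take $\eps$ small.

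Under (B1), let $P=I$ and let $S=S^t>0$ solve $SB+B^tS=2I$. Now $Z=Z^{II}$. Take $\hat A=0$ and $\alpha=1$, and treat $\tilde AZ_x$ by Young's inequality. Then \eqref{E0} holds, and it already proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
Differentiate \eqref{ueq} $k$ times. By Leibniz' rule and \eqref{profile}, $Y=\partial_x^ku$ satisfies \eqref{Yeq} with a fixed $C_0$, where
\begin{align*}
\cR&\les\mu|\dot\delta|&&(k=0),\\
\cR&\les\mu(|u|+|u_x|+|\dot\delta|)+|u_x|^3&&(k=2),\\
\|\cR\|&\les\|u\|_{H^{k-1}}&&(1\le k\le5).
\end{align*}
In the last line we used \eqref{deltadot} and $H^5\subset W^{4,\infty}$. For $\eps_0$ small, Lemma~\ref{damp} applies (for $k=4,5$, after the usual regularization). Since $\eps<\eta/2$, \eqref{deltadot} also gives $\|\rho\mu\dot\delta\|\les\|\rho\mu u\|$.

\emph{Continuity of $N$.} For $k=0$ we get $\cE'\les\cE$. Hence $[u]\le C(t)\pi_0$, with $C(t)$ locally bounded. By \eqref{ueq}, the functions $J\partial_x^mV^\pm$ and their time derivatives obey the same kind of bound. On bounded time intervals, the templates in \eqref{N} divided by $\pi_0$ are bounded below and Lipschitz in $t$, uniformly in $x$. So $N$ is finite and continuous, and clearly $N(0)\les E_0$.

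\emph{Second derivatives.} Take $k=2$. Since $J$ is even,
\[
\|\rho(1-J)u\|+\|\rho(1-J)u_x\|\les\kappa\|\rho u_{xx}\|.
\]
Write $u=Ju+(1-J)u$, and use $|u_x|^3\les|Ju_x|^3+|(1-J)u_x|$. With constants independent of $\kappa$, we get
\begin{gather*}
\|\rho u_{xx}\|_{H^{-1}}+\|\rho\cR\|\les\kappa\|\rho u_{xx}\|+\|\rho\cR_J\|,\\
\cR_J=|Ju_{xx}|+\mu(|Ju|+|Ju_x|)+|Ju_x|^3 .
\end{gather*}
Fix $\kappa$ so small that the first term on the right is absorbed in Lemma~\ref{damp}.

Now $Ju=Jw^-+Jw^+$, and $Jw^\pm=JV^\pm+J\varphi^\pm$ is supported in $\pm x\ge-2$. So \eqref{N}, \eqref{waves} and \eqref{facts} give $\cR_J\les\nu\Theta$. For the cubic term, use $|Jw_x^\pm|\les\nu(T^{-1/2}p+\Theta^\pm)\les\nu T^{-1}$. By Gronwall's inequality and \eqref{slow},
\[
\|\rho u_{xx}(t)\|^2\les e^{-ct}E_0^2\br{x_0}^{-3}+\nu^2\int_0^te^{-c(t-s)}\|\rho\Theta(s)\|^2ds\les\nu^2\Theta(x_0,t)^2 .
\]
Thus $[u_{xx}]\les\nu\Theta$.

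For any $f$, we have $|(1-J)f|+|(1-J)f_x|\les[f_{xx}]$. Taking $f=u$ gives $\mu^{1/2}(|u|+|u_x|)\les\nu T^{-3/2}$. With \eqref{deltadot} and $V^\pm=\zeta_\pm u-\varphi^\pm$, this proves \eqref{Vxx}. Taking $f=V^\pm$ then proves \eqref{Vb}.

\emph{Sobolev norm and phase.} We now have $\|u\|\les\nu$. Lemma~\ref{damp} with $\rho=1$, for $k=1,\dots,5$ in turn, gives $\|u\|_{H^5}\les\nu$. Integrating $|\dot\delta|\les\nu T^{-3/2}$ gives $|\delta|\les\nu$.

\emph{The viscous term.} Let $Y=u_{xx}$, and write $B(\ut)Y=(0,X)^t$, so that $X=b_1Y^I+b_2Y^{II}$. Fix $(x_0,t_0)$, and let $b^0$ be the value of $b_2(\ut)$ there. Multiply \eqref{Yeq} by $(b_1,b_2)(\ut)$. Since $\ut_t$, $\ut_x$ and $\ut_{xx}$ are bounded,
\[
X_t-b^0X_{xx}=\partial_x^2\big((b_2-b^0)X\big)+\partial_xX_1+X_0,
\]
with $[X]+[X_0]+[X_1]\les[Y]+[\cR]\les\nu\Theta$. Moreover $|b_2-b^0|\les|x-x_0|+|t-t_0|$. The kernel $\mathsf G(y,\tau)$ of $e^{\tau b^0\partial_x^2}$ satisfies
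\[
|\mathsf G|+|\mathsf G_y|+(|y|+\tau)|\mathsf G_{yy}|\les\tau^{-1}e^{-cy^2/\tau}\qquad(0<\tau\le1).
\]
Apply Duhamel's formula from time $\max\{0,t_0-1\}$, and use the Cauchy--Schwarz inequality on unit intervals. The sources contribute at most $C\nu\Theta(x_0,t_0)\int_0^1\tau^{-3/4}d\tau$. The initial term is also $O(\nu\Theta(x_0,t_0))$. For $t_0\ge1$ this follows from the bound on $[X]$, and for $t_0\le1$ from $|X(\cdot,0)|\les E_0\pi_0$. This completes the proof of \eqref{top}.
\end{proof}

\end{document}
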